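# A short proof of the Tayachi–Weissler life-span bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tayachi and Weissler proved lower bounds for the life-span of $u_t=\Delta u+|u|^\alpha u$ with sign-changing data in Lebesgue spaces, spaces of measures and weighted Lebesgue spaces. We give one short proof for all three classes, in the full range of parameters and with an explicit constant. Existence and uniqueness are proved along the way. The argument needs only two bounds on the heat semigroup, and in the weighted case both follow from one application of Young's inequality.

## 1. The theorem

Let $\alpha>0$, $p=\alpha+1$ and $f(u)=|u|^\alpha u$. Let $\Omega$ be $\mathbb R^N$ or a smooth, possibly unbounded, domain in $\mathbb R^N$, and let $S_t$ be its Dirichlet heat semigroup. We study $u_t=\Delta u+f(u)$, $u(0)=u_0$, in the form

$$
u(t)=\Phi(u)(t):=S_tu_0+\int_0^tS_{t-s}f(u(s))\,ds. \tag{1}
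$$

Write $L^q_\gamma$ for the space with norm $\||x|^\gamma g\|_q$. We consider real data of arbitrary sign in three settings.

* **(a)** $X=L^q(\Omega)$ with $1\le q\le\infty$ and $\gamma=0$, and $u_0\in X$. This includes $u_0\in C_0(\Omega)$, with $q=\infty$.
* **(b)** $X=L^1(\Omega)$ with $q=1$ and $\gamma=0$, and $u_0$ is a finite signed Borel measure on $\Omega$.
* **(c)** $\Omega=\mathbb R^N$ and $X=L^q_\gamma$ with $1<q\le\infty$, $\gamma>0$ and $\frac1q+\frac\gamma N<1$, and $u_0\in X$.

We write $\|u_0\|$ for the norm in $X$, or for the total variation in case (b). Put

$$
\theta=\frac N{2q}+\frac\gamma2,\qquad \kappa=\alpha\theta .
$$

An *$X$-solution* on $[0,T)$ is a measurable solution $u\in C((0,T);X)$ of (1) such that $\int_0^\tau\|f(u(s))\|_X\,ds<\infty$ for all $\tau<T$.

**Theorem 1.** *In each of the cases (a), (b), (c), assume $\kappa<1$ and $u_0\neq0$. Then (1) has a unique maximal $X$-solution $u$, and its existence time satisfies*

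$$
T_{\max}(u_0)\ \ge\ T_*:=\left(\frac{1-\kappa}{\alpha A^\alpha\|u_0\|^\alpha}\right)^{1/(1-\kappa)},
$$

*where $A=A(N,q,\gamma)$ is the constant in Lemma 2. In particular, for every datum $\varphi\ne0$ and every $\lambda>0$,*

$$
T_{\max}(\lambda\varphi)\ \ge\ C\,(\lambda\|\varphi\|)^{-\left(\frac1\alpha-\frac N{2q}-\frac\gamma2\right)^{-1}},
\qquad C=\Big(\frac{1-\kappa}{\alpha A^\alpha}\Big)^{1/(1-\kappa)} .
$$

*The solution is classical on $(0,T_*)$, and $\|u(t)-S_tu_0\|_X\to0$ as $t\to0$. If $u_0\in X$ and $q<\infty$, then $u\in C([0,T_*);X)$. If $u_0\in C_0(\Omega)$ and $q=\infty$, then $u\in C([0,T_*);C_0(\Omega))$.*

Cases (a), (b) and (c) are Theorems 1.1, 1.2 and 1.3 of Tayachi and Weissler [TW]. Section 4 checks that our $T_{\max}$ is the same as theirs.

### Previous proofs

The weighted case (c) is the substantial one. Its proof in [TW, §§3–4] has two parts. The first establishes a family of smoothing estimates $L^{q_1}_\mu\to L^{q_2}_\gamma$, using O'Neil's inequalities in Lorentz spaces, with the case $\mu=\gamma$ quoted from earlier work. The second is a contraction argument in two weighted norms, one of which also carries a time weight.

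Chikami, Ikeda and Taniguchi [CIT] follow the same scheme in a smaller range of parameters. They obtain the linear estimates from results on Muckenhoupt weights together with five endpoint cases. The case $q=\infty$ of (c) was already in [TW2]. The recent paper [BT] still quotes its lower bounds from [TW], and I know of no simpler proof of (c) in the literature.

Without weights, a shorter route to existence is known. Weissler [W1, W2] constructed nonnegative solutions below a barrier of the form $h(t)S_tu_0$. Robinson and Sierżęga [RS] developed this into a general supersolution method, for nonnegative data and without uniqueness. Laister and Sierżęga [LS] treated sign-changing data in $L^1(\mathbb R^N)$ and more general nonlinearities, proving uniqueness by a coupled $L^1$–$L^\infty$ Gronwall estimate.

### What is new

1. **The weighted theorem needs no weighted nonlinear estimate.** Weissler's barrier bounds both $u$ and $f(u)$ pointwise by multiples of $S_t|u_0|$, so the weight can be put in afterwards. Only the bounds $S_t:X\to L^\infty$ and $S_t:X\to X$ are needed.
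2. **These two bounds have a common proof of a few lines**, valid for all admissible $q$ and $\gamma$.
3. **The same two bounds give uniqueness** under the sole size condition $f(u)\in L^1_tX$. This class is larger than the time-weighted classes of [TW].

The proof therefore uses no Lorentz spaces, Muckenhoupt weights, Beta integrals, time-weighted contraction spaces or integrability bootstrap. Beyond elementary integration theory, it quotes only textbook facts about the unweighted linear heat equation.

The barrier and the monotone iteration in Step 1 below are those of [W2, RS, LS]. I claim no novelty for that step, and for bare existence with nonnegative unweighted data it is the known argument.

## 2. The linear estimate

**Lemma 2.** *There are constants $A,B$, depending only on $N,q,\gamma$, such that every datum $g$ as in (a), (b) or (c) satisfies*

$$
\|S_tg\|_\infty\le At^{-\theta}\|g\|,\qquad \|S_tg\|_X\le B\|g\|\qquad(t>0). \tag{2}
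$$

*For $g\in X$, the map $t\mapsto S_tg$ is continuous into $X$ on $(0,\infty)$. It is also continuous at $0$ if $q<\infty$, or if $g\in C_0(\Omega)$ in case (a).*

*Proof.* Let $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. In cases (a) and (b), the kernel of $S_t$ lies between $0$ and $G_t(x-y)$. This gives (2) with $A=(4\pi)^{-N/(2q)}$ and $B=1$. The continuity statements are standard in these cases [QS].

In case (c), put $\langle x\rangle=1+|x|$. Peetre's inequality $\langle x\rangle\le\langle x-y\rangle\langle y\rangle$ gives, for any kernel $k$,

$$
\langle\cdot\rangle^\gamma\,|k*g|\ \le\ \big(\langle\cdot\rangle^\gamma|k|\big)*\big(\langle\cdot\rangle^\gamma|g|\big).
$$

Outside the unit ball, $\langle\cdot\rangle^\gamma g$ has $L^q$ norm at most $2^\gamma\|g\|$. Inside it, by Hölder's inequality, its $L^1$ norm is at most $2^\gamma\||x|^{-\gamma}\|_{L^{q'}(|x|<1)}\|g\|$. This is finite because the hypothesis $\frac1q+\frac\gamma N<1$ says exactly that $\gamma q'<N$.

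By Young's inequality, convolution with a function in $L^1\cap L^\infty$ maps both $L^1$ and $L^q$ into $L^q\cap L^\infty$. Hence

$$
\|\langle\cdot\rangle^\gamma(k*g)\|_{L^q\cap L^\infty}\le c(N,q,\gamma)\,\|\langle\cdot\rangle^\gamma k\|_{L^1\cap L^\infty}\,\|g\|. \tag{3}
$$

Taking $k=G_1$ proves both bounds in (2) for $t=1$. They follow for all $t$ by scaling, because $(S_tg)(\sqrt t\,\cdot)=S_1[g(\sqrt t\,\cdot)]$ and $\|g(\sqrt t\,\cdot)\|=t^{-\theta}\|g\|$.

Taking $k=G_t-G_s$ in (3) proves continuity for $t>0$. For $g\in C_c^\infty$ we have $\|S_tg-g\|=\|\int_0^tS_s\Delta g\,ds\|\le Bt\|\Delta g\|$. Continuity at $0$ follows by density when $q<\infty$. ∎

## 3. Proof of Theorem 1

**Step 1: a solution on $(0,T_*)$.** Put $M=A\|u_0\|$ and

$$
w(t)=S_t|u_0|,\qquad h(t)=\big(1-(t/T_*)^{1-\kappa}\big)^{-1/\alpha}.
$$

By (2), $w^\alpha\le M^\alpha t^{-\kappa}$. By the choice of $T_*$, we have $h'=M^\alpha t^{-\kappa}h^p$ and $h(0)=1$.

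Let $v$ be a Borel function on $(0,T_*)\times\Omega$ with $|v|\le hw$. Since $S_{t-s}w(s)=w(t)$,

$$
|f(v)|\le h^pw^\alpha\, w\le h'w,
\qquad
|\Phi(v)(t)|\le w(t)+\int_0^th'(s)\,w(t)\,ds=h(t)w(t). \tag{4}
$$

Thus $\Phi$ maps the set $\{|v|\le hw\}$ into itself. It preserves order, because $f$ is increasing on $\mathbb R$. So the iterates $\Phi^n(hw)$ decrease pointwise to a function $u$ with $|u|\le hw$. By (4) and dominated convergence, $u=\Phi(u)$.

**Step 2: $u$ is an $X$-solution.** Taking norms in $|u|\le hw$ and $|f(u)|\le h'w$ gives

$$
\|u(t)\|_X\le B\|u_0\|\,h(t),\qquad
\|f(u(t))\|_X\le B\|u_0\|\,h'(t),\qquad
\|u(t)\|_\infty\le Mt^{-\theta}h(t). \tag{5}
$$

The second bound is integrable on $(0,\tau)$ for every $\tau<T_*$.

For $0\le s<t<T_*$, equation (1) and the semigroup law give $|u(t)-S_{t-s}u(s)|\le(h(t)-h(s))\,w(t)$, where $u(0)=u_0$. Therefore

$$
\|u(t)-S_{t-s}u(s)\|_X\le B\|u_0\|\,\big(h(t)-h(s)\big). \tag{6}
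$$

With $s=0$, this and Lemma 2 give the stated behaviour as $t\to0$. With $0<s<t_0<T_*$, they give

$$
\limsup_{t\to t_0}\|u(t)-u(t_0)\|_X\le2B\|u_0\|\big(h(t_0)-h(s)\big).
$$

Letting $s\uparrow t_0$ proves continuity at $t_0$.

By (5), $u$ is bounded on compact subintervals of $(0,T_*)$, so it is classical by linear parabolic regularity. Since $|u|\le hw$, it inherits from $w$ the Dirichlet condition and any decay at infinity. In particular, $u(t)\in C_0(\Omega)$ if $u_0\in C_0(\Omega)$.

This already proves the life-span bound. It remains to show that the maximal solution is well defined.

**Step 3: uniqueness.** We use a space–time norm, in the spirit of Giga [G] and of Strichartz estimates. Let $Y=L^{pq}_{\gamma/p}$, so that $\|g\|_Y^p=\|f(g)\|_X$. By (2),

$$
\|S_tg\|_Y^p\le\|S_tg\|_\infty^\alpha\,\|S_tg\|_X\le A^\alpha B\,t^{-\kappa}\|g\|_X^p .
$$

Let $u,v$ be $X$-solutions on $[0,T)$ with the same datum, and fix $\tau<T$. The functions $z=\|u-v\|_Y$ and $b=\|u\|_Y+\|v\|_Y$ belong to $L^p(0,\tau)$ by definition.

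Since $|f(u)-f(v)|\le p(|u|+|v|)^\alpha|u-v|$, Hölder's inequality gives $\|f(u)-f(v)\|_X\le p\,b^\alpha z$. Hence

$$
z(t)\le c\int_0^t(t-s)^{-\kappa/p}\,b(s)^\alpha z(s)\,ds .
$$

Suppose that $z=0$ a.e. on $(0,a)$, which is vacuous for $a=0$, and let $I=(a,a+\delta)\cap(0,\tau)$. Young's inequality $L^p*L^1\subset L^p$, followed by Hölder's inequality, gives

$$
\|z\|_{L^p(I)}\le c'\,\delta^{(1-\kappa)/p}\,\|b\|_{L^p(0,\tau)}^\alpha\,\|z\|_{L^p(I)} .
$$

For a small $\delta$ independent of $a$, this forces $z=0$ a.e. on $I$. After finitely many steps, and by continuity in $X$, we get $u=v$ on $(0,\tau)$.

So all $X$-solutions with datum $u_0$ are restrictions of one maximal solution. By Steps 1 and 2, its existence time is at least $T_*$. ∎

## 4. Agreement with the statements in [TW]

**The solution class.** In [TW, Theorems 2.1 and 4.1], with the auxiliary exponent $r=pq$, the solution is singled out by requiring $t^{\kappa/p}\|u(t)\|_Y$ to be bounded near $t=0$. This says that $\|f(u(t))\|_X=O(t^{-\kappa})$, so their solution is an $X$-solution. Conversely, ours satisfies this condition by (5), because $h'=M^\alpha t^{-\kappa}h^p$. In cases (a) and (b), interpolating in (5) gives their condition for the other admissible values of $r$ as well.

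**Classical solutions.** Theorem 1.1 of [TW] refers to the maximal classical solution in $C([0,T);L^q)$. Such a solution $v$ is locally bounded in $L^\infty$ for positive times, and $v(s+\cdot)$ is an $X$-solution with datum $v(s)$ for each $s>0$. By uniqueness and (5),

$$
\|f(v(s+t))\|_X\le ct^{-\kappa}
$$

uniformly for small $s,t>0$. Taking $s=t$ shows that $\|f(v)\|_X$ is integrable near $0$. Letting $s\to0$ in the Duhamel formula started at $s$ then shows that $v$ is an $X$-solution. This restarting device is from [BC]. For $q=\infty$, a bounded solution trivially satisfies the integrability condition.

**The constant.** In cases (a) and (b), $C$ can be taken independent of $N$, as it is written in [TW]. If $q<\infty$, only finitely many $N$ satisfy $\kappa<1$. If $q=\infty$, then $C=1/\alpha$, and constant data on $\mathbb R^N$ show that this value is optimal.

Three further results of [TW] follow with no extra work.

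* *Intersections of spaces* [TW, Corollaries 1.4 and 1.5]. Suppose that $u_0$ also lies in a second admissible space $X'$. The pointwise bounds of Step 1 can be measured in $X'$, so Step 2 shows that $u$ is an $X'$-solution on the same interval. One may therefore use the larger of the two lower bounds. For $\gamma>N$ in Corollary 1.4, use the inclusion $L^q\cap L^q_\gamma\subset L^1$.

* *Blow-up rate* [TW, Theorem 4.1]. Applying Theorem 1 to the datum $u(t)$ gives $T_{\max}-t\ge C\|u(t)\|_X^{-\alpha/(1-\kappa)}$.

* *Weighted smoothing* [TW, Proposition 3.1]. Let $0\le\sigma\le\gamma$ and $\frac1r<\frac1q+\frac{\gamma-\sigma}N$. By Hölder's inequality, multiplication by $\langle x\rangle^{\sigma-\gamma}$ maps $L^q\cap L^\infty$ into $L^r$. So (3) shows that $S_1:L^q_\gamma\to L^r_\sigma$ is bounded, and scaling gives the estimate for all $t$.

## 5. Complement: the matching upper bounds

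This section is not needed for Theorem 1. It derives the upper bounds [TW, Theorems 1.6–1.11] from one statement. The method is that of [TW], except that monotone convergence replaces the convergence theorems for rescaled heat flows quoted there.

For a nonnegative function or measure $u_0$, let $T^+(u_0)$ be the supremum of the existence times of nonnegative, a.e. finite solutions of (1), with $T^+=0$ if there is none. In the setting of Theorem 1 we have $T_{\max}\le T^+$. Indeed, the iterates in Step 1 are then nonnegative, and by uniqueness and restarting so is the maximal solution.

**Proposition 3.** *Let $\varphi\ge0$, $0\le\vartheta<1/\alpha$, $\rho=(\frac1\alpha-\vartheta)^{-1}$ and $m(t)=t^\vartheta\|S_t\varphi\|_\infty$. If $\liminf_{t\to0}m(t)\ge L>0$, then*

$$
\limsup_{\lambda\to\infty}\lambda^\rho\,T^+(\lambda\varphi)\le(\alpha^{1/\alpha}L)^{-\rho}.
$$

*The same holds with $t\to\infty$ and $\lambda\to0$. In that case $T^+(\lambda\varphi)<\infty$ for every $\lambda>0$.*

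*Proof.* We first recall Weissler's necessary condition [W3]. Let $u\ge0$ solve (1) on $(0,T)$. For a.e. $(t,x)$, the function

$$
y(s)=S_tu_0(x)+\int_0^s\big[S_{t-\sigma}u(\sigma)^p\big](x)\,d\sigma
$$

is finite and absolutely continuous on $[0,t]$. It equals $[S_{t-s}u(s)](x)$ for a.e. $s$. The heat kernel has mass at most $1$, so Jensen's inequality gives $y'\ge y^p$. Integrating, we get $\alpha t\,(S_tu_0(x))^\alpha\le1$. By lower semicontinuity this holds for all $(t,x)\in(0,T)\times\Omega$.

For $u_0=\lambda\varphi$, this reads

$$
\alpha^{1/\alpha}\lambda\,t^{1/\rho}\,m(t)\le1\qquad\text{for }0<t<T^+(\lambda\varphi).
$$

If $c>(\alpha^{1/\alpha}L)^{-\rho}$, the inequality fails at $t=c\lambda^{-\rho}$ for all large $\lambda$ in the first case, and for all small $\lambda$ in the second. Hence $T^+(\lambda\varphi)\le c\lambda^{-\rho}$ for those $\lambda$. In the second case it also fails for any fixed $\lambda$ once $t$ is large. ∎

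It remains to identify $L$.

* Let $\varphi\in L^\infty(\Omega)$ and $\vartheta=0$. Since $S_t\varphi\to\varphi$ weak-$*$ as $t\to0$, we may take $L=\|\varphi\|_\infty$. This is [TW, Theorem 1.6].

* Let $\varphi$ be a finite measure on $\mathbb R^N$ and $\vartheta=N/2$. As $t\to\infty$,
$$
t^{N/2}S_t\varphi(0)=(4\pi)^{-N/2}\int e^{-|y|^2/4t}\,d\varphi(y)\ \longrightarrow\ L=(4\pi)^{-N/2}\|\varphi\|.
$$
This is [TW, Theorem 1.8].

* Let $\Omega$ be $\mathbb R^N$ or a sector $\{x_1,\dots,x_j>0\}$, and let $\psi\ge0$ be nonzero and homogeneous of degree $-2\vartheta$. If $\varphi\ge\psi$ for $|x|\le\varepsilon$, then scaling gives
$$
m(t)\ge S_1\big[\psi\,\mathbf 1_{\{|y|\le\varepsilon/\sqrt t\}}\big](x)\qquad\text{for every }x\in\Omega.
$$
By monotone convergence we may take $L=\|S_1\psi\|_\infty$ as $t\to0$. If instead $\varphi\ge\psi$ for $|x|\ge R$, the same argument applies as $t\to\infty$. These are [TW, Theorems 1.7 and 1.9–1.11], where, as in [TW], antisymmetric solutions are regarded as Dirichlet solutions on the sector.
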